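\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title[Heisenberg's Inequality and Sharp Hardy Inequalities]
{Heisenberg's Inequality and Sharp Hardy Inequalities for Fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Heisenberg's inequality with constant $d^2/4$ implies the fractional Hardy inequality with Herbst's sharp Euclidean constant, for every order $0<\sigma<d/2$. This holds on every graph with an intrinsic metric of finite jump size, after a bounded shift of the distance, and it needs neither heat kernel bounds nor positivity of the semigroup. If the volume growth has the same dimension $d$, then Herbst's constant is the optimal constant of the graph at infinity. On manifolds there is no shift, and Heisenberg's inequality is equivalent to the whole family of completely monotone uncertainty principles of Euclidean space. As examples we find the sharp constants for isoradial graphs, lattice orthants and lattice fermions.
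\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

The sharp Hardy inequality for the fractional Laplacian on $\R^d$ is due to Herbst \cite{H77}, see also \cite{Be95,Y99,FLS}. It reads
\[
(-\Delta)^\sigma\ge \frac{C_{d,\sigma}}{|x|^{2\sigma}},\qquad
C_{d,\sigma}=4^\sigma\,\frac{\Gamma(\frac d4+\frac\sigma2)^2}{\Gamma(\frac d4-\frac\sigma2)^2},\qquad 0<\sigma<\frac d2,
\]
and contains the inequalities of Kato, Hardy and Rellich for $\sigma=\frac12,1,2$. Its usual proofs rest on dilations and the Fourier transform, neither of which is available on a general graph.

On graphs, the existence of optimal Hardy weights in the sense of \cite{DFP14,KPP18} is by now well understood, see \cite{HKP3,DKP}. Much less is known about their size. For $\Z^d$ and $\sigma\le1$, the constant $C_{d,\sigma}$ was identified in \cite{CR18,KN,HKP1} from explicit formulas or expansions for the Riesz kernel. For $\sigma=1$, the weight $C_{d,1}|x|^{-2}$ itself is admissible for functions vanishing at the origin exactly when $3\le d\le8$, see \cite{Gup23,Liz,Alp}. So lower order corrections cannot be avoided in general. Beyond the lattice, Hake, Keller and Pogorzelski \cite{HKP2} construct optimal weights for $\sigma\le 1$ under two-sided heat kernel bounds and determine them up to unspecified constants. This leaves the question of which property of a graph determines the constant.

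In this paper we give an answer in terms of the ground state energy of the harmonic oscillator, that is, in terms of Heisenberg's uncertainty principle. Usually Heisenberg's inequality is regarded as the weaker statement. It follows from Hardy's inequality, with a loss in the constant, and a bound on the second moment of a wave function says nothing about its Coulomb energy, as stressed in \cite{Lieb}. Accordingly, on general spaces it has been derived from heat kernel bounds or from Hardy inequalities \cite{CRS,Mar,CCR}. We show that for an operator with a localization formula the implication can be reversed, for all orders at once and with no loss in the constant. The closest earlier results in spirit are the derivations of Rellich's inequality from Hardy's inequality and an eikonal inequality \cite{DH,KPP21}.

We now describe the setting, following \cite{KLW}. Let $X$ be countable and $m:X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $(X,m)$ consists of a symmetric $b:X\times X\to[0,\infty)$ with zero diagonal and summable rows, and of $c:X\to[0,\infty)$. We write $Q$ for the closure in $\ell^2(X,m)$ of the form
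\[
\frac12\sum_{x,y\in X}b(x,y)|u(x)-u(y)|^2+\sum_{x\in X}c(x)|u(x)|^2
\]
on the finitely supported functions $C_c(X)$, and $L$ for the associated self-adjoint operator. For $\sigma>0$, a function $w\ge0$ is a \emph{Hardy weight for $L^\sigma$}, in symbols $L^\sigma\ge w$, if $\|L^{\sigma/2}u\|^2\ge\sum_X mw|u|^2$ for all $u\in D(L^{\sigma/2})$. Put
\[
|\nabla f|^2(x)=\frac1{2m(x)}\sum_{y\in X}b(x,y)|f(x)-f(y)|^2 .
\]
We call $\rho:X\to[0,\infty)$ a \emph{radial function of jump size $s$} if
\begin{equation}\tag{E}\label{e:E}
|\rho(x)-\rho(y)|\le s\ \text{ whenever } b(x,y)>0,\qquad\text{and}\qquad |\nabla\rho^2|\le2\rho+s .
\end{equation}
Given the first condition, the second one follows from the eikonal inequality $|\nabla\rho|\le1$. Thus $\sqrt2\varrho(o,\cdot)$ is a radial function for every intrinsic metric $\varrho$ of finite jump size. On $\Z^d$, the Euclidean norm is one, with $s=\sqrt d$.

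For real $d>0$, the \emph{Heisenberg inequality of dimension $d$} is
\begin{equation}\tag{H}\label{e:H}
Q(u)+\tau^2\|\rho u\|^2\ge d\tau\|u\|^2\qquad\text{for all }\tau>0,\ u\in C_c(X).
\end{equation}
Optimizing in $\tau$ gives the familiar form $Q(u)\|\rho u\|^2\ge\frac{d^2}4\|u\|^4$. Our first main result is the following.

\begin{theorem}[Heisenberg implies Herbst]\label{t:main}
Let $(b,c)$ be a graph over $(X,m)$ with a radial function $\rho$ of jump size $s>0$. If \eqref{e:H} holds, then for every $0<\sigma<d/2$
\[
L^\sigma\ge\frac{C_{d,\sigma}}{(\rho+Ks)^{2\sigma}},\qquad K=\frac{16(d+6)^2}{d-2\sigma}.
\]
\end{theorem}

The theorem remains true with a magnetic field and in every symmetry class, see Theorem~\ref{t:herbst}. To decide whether the constant is the best one, we consider for unbounded $\rho$ the \emph{Hardy constant at infinity} and the ground state energy of the oscillator,
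\[
\lambda_\sigma=\sup_{w:\,L^\sigma\ge w}\ \liminf_{\rho(x)\to\infty}\rho(x)^{2\sigma}w(x),
\qquad
E(\tau)=\inf_{0\ne u\in C_c(X)}\frac{Q(u)+\tau^2\|\rho u\|^2}{\|u\|^2}.
\]

\begin{theorem}[The optimal constant]\label{t:sharp}
Let $(b,c)$ be a graph over $(X,m)$ with an unbounded radial function $\rho$. Assume $\liminf_{\tau\to0}E(\tau)/\tau\ge d$ and let $0<\sigma<d/2$.
\begin{itemize}
\item[(a)] We have $\lambda_\sigma\ge C_{d,\sigma}$.
\item[(b)] If $c=0$, the balls $\{\rho\le r\}$ are finite and $m(\{\rho\le r\})\le r^{d+o(1)}$ as $r\to\infty$, then $\lambda_\sigma=C_{d,\sigma}$.
\end{itemize}
\end{theorem}

Behind these results is a comparison of semigroups, which is cleanest when there are no jumps. Let $T_t=e^{-tB}$ be the Bessel semigroup of dimension $d$, where $B=-\partial_r^2-\frac{d-1}r\partial_r$. For $d\in\N$ this is the Euclidean heat semigroup on radial functions. Let $\M_d$ be the class of mixtures of Gaussians
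\[
h(r^2)=\int_{[0,\infty)}e^{-\tau r^2}\,d\mu(\tau),\qquad 0<\int(1+\tau)^{-d/2}d\mu(\tau)<\infty,
\]
where $\mu$ is a positive measure. By a \emph{completely monotone} function we mean the Laplace transform of a non-zero positive measure on $[0,\infty)$ which is finite on $(0,\infty)$.

\begin{theorem}[Characterization of Heisenberg's inequality]\label{t:equiv}
Let $L$ be a non-negative magnetic Schr\"odinger operator on a Riemannian manifold as in Example~\ref{ex:manifold}, and let $\rho$ be Lipschitz with $\rho>0$ and $|\nabla\rho|\le1$ almost everywhere. The following are equivalent, all inequalities being understood in the sense of forms.
\begin{enumerate}[(i)]
\item The Heisenberg inequality \eqref{e:H} holds on $D(Q)$.
\item $e^{-tL}\le\dfrac{T_th}{h}(\rho^2)$ for all $h\in\M_d$ and $t>0$.
\item For all completely monotone $f$ and $g$, the inequality $g(B)\le1/f(r^2)$ implies $g(L)\le1/f(\rho^2)$.
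\end{enumerate}
In this case $L^\sigma\ge C_{d,\sigma}\rho^{-2\sigma}$ for all $0<\sigma<d/2$.
\end{theorem}

Assertion (ii) says that the bounds which Euclidean supersolutions give for $B$ are valid for $L$, although $h(\rho^2)$ need not be a supersolution for $L$ and $e^{-tL}$ need not preserve positivity. In (iii) one may take $g=1/(\psi+E)$ for a Bernstein function $\psi$ and $E>0$, see \cite{SSV}. For instance, \eqref{e:H} with $d=3$ gives the exact hydrogen bound $L\ge Z/\rho-Z^2/4$ for $Z>0$, as well as Kato's inequality $\sqrt L\ge2/(\pi\rho)$.

\begin{remark}[The idea]
For $p>0$, the functions $\phi_\tau^2=\rho^{2p}e^{-\tau\rho^2}\tau^{p-1}/\Gamma(p)$, $\tau>0$, form a continuous partition of unity. If $|\nabla\rho|\le1$ and there are no jumps, the localization error is at most $p/\rho^2$. Applying \eqref{e:H} to $\phi_\tau u$ with the parameter $\tau$ and integrating yields formally
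\[
L\ge\frac{dp-p(p+1)-p}{\rho^2}=\frac{p(d-2-p)}{\rho^2}.
\]
For $p=(d-2)/2$ this is the sharp Hardy inequality. The proofs use a time dependent version of this computation, in the manner of the integral maximum principle \cite{Dav,Gri}. Building Hardy weights from mixtures of heat kernels goes back to \cite{BDK}.
\end{remark}

\begin{remark}[Scope]
Our results concern the constant. We do not claim that the weights are critical, and the shift $Ks$ is not optimized. On fractal graphs with walk dimension larger than two one has $E(\tau)=o(\tau)$ for the graph distance, so they are not covered.
\end{remark}

{\bf Organization of the article.} Section~\ref{sec:loc} sets up a localization formula common to graphs and manifolds and collects facts on the Bessel semigroup. In Section~\ref{sec:comp} we prove the comparison principle and Theorem~\ref{t:equiv}. Section~\ref{sec:frac} contains the proofs of Theorems~\ref{t:main} and~\ref{t:sharp} and ends with examples.

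\section{Localization and mixtures of Gaussians}\label{sec:loc}

In this section we isolate the one property of the pair $(L,\rho)$ which is used besides \eqref{e:H}. We then study the model operator $B$.

\subsection{Preliminaries}
From now on $(X,m)$ is a $\sigma$-finite measure space and $\rho:X\to[0,\infty)$ is measurable. We fix a closed subspace $\HH$ of the complex space $L^2(X,m)$ which is invariant under multiplication by bounded Borel functions of $\rho$. The operator $L\ge0$ is self-adjoint in $\HH$ with form $Q$, and \eqref{e:H} refers to all $u\in D(Q)$.

For $g\ge0$ we read $\langle u,g(L)u\rangle\in[0,\infty]$ as an integral against the spectral measure of $u$. In particular,
\begin{equation}\label{e:neg}
\langle u,L^{-\sigma}u\rangle=\frac1{\Gamma(\sigma)}\int_0^\infty\langle u,e^{-tL}u\rangle\,t^{\sigma-1}dt
=\sup_{v}\big(2\Rea\langle u,v\rangle-\|L^{\sigma/2}v\|^2\big).
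\end{equation}
The last expression shows that $L^\sigma\ge w$ implies
\begin{equation}\label{e:dual}
\langle u,L^{-\sigma}u\rangle\le\int\frac{|u|^2}{w}\,dm\qquad\text{for all }u\in\HH,
\end{equation}
where $0/0=0$. If $w>0$ is a function of $\rho$, the converse holds as well. To see this, insert $u=\min(w,k)v$ into $|\langle u,v\rangle|^2\le\langle u,L^{-\sigma}u\rangle\|L^{\sigma/2}v\|^2$ and let $k\to\infty$.

\subsection{Local pairs}
Let $\A$ be the algebra of real $C^1$ functions $\phi$ on $[0,\infty)$ for which $\phi(N)$ and $\sqrt{1+N}\phi'(N)$ are bounded. We abbreviate $\phi(\rho^2)u$ to $\phi u$.

For $s\ge0$ we call $(L,\rho)$ \emph{$s$-local} if there is a measurable family of positive measures $\pi_x$, $x\in X$, with the following properties. The measure $\pi_x$ is supported in $\{N\ge0\mid|\sqrt N-\rho(x)|\le s\}$ and has mass at most $(2\rho(x)+s)^2$. For all $\phi\in\A$ and $u\in D(Q)$ we have $\phi u\in D(Q)$ and
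\begin{equation}\label{e:IMS}
Q(\phi u)-\Rea Q(\phi^2u,u)\le\int_X\pi_x(\phi'^2)\,|u(x)|^2\,dm(x).
\end{equation}
Here $\pi_x(\phi'^2)=\int\phi'^2d\pi_x$, which is bounded in $x$. This is a one-sided form of the IMS localization formula \cite{CFKS}.

Fix a smooth $\vartheta:[0,\infty)\to[0,\pi/2]$ which equals $0$ on $[0,1]$ and $\pi/2$ on $[2,\infty)$. We use the cut-off functions $\chi_M(N)=\cos\vartheta(N/M)$, $M\ge1$.

\begin{lemma}\label{l:core}
Let $\mathcal C$ be a core of $Q$ which is invariant under $\A$. If \eqref{e:IMS} holds on $\mathcal C$, then $(L,\rho)$ is $s$-local. In this case, an inequality $Q(u)+\tau^2\|\rho u\|^2\ge E\|u\|^2$ on $\mathcal C$ extends to $D(Q)$.
\end{lemma}

\begin{proof}
Given $\phi\in\A$, take $C>\sup\phi^2$ and $\tilde\phi=(C-\phi^2)^{1/2}\in\A$. Adding \eqref{e:IMS} for $\phi$ and $\tilde\phi$ gives $Q(\phi u)\le CQ(u)+C'\|u\|^2$ on $\mathcal C$. So multiplication by $\phi$ is continuous in the form norm, and \eqref{e:IMS} extends to $D(Q)$.

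Let $u\in D(Q)$. As $\rho\chi_M(\rho^2)$ is bounded, the second inequality passes from $\mathcal C$ to $\chi_Mu$. Adding \eqref{e:IMS} for $\chi_M$ and $\sin\vartheta(\cdot/M)$ gives $Q(\chi_Mu)\le Q(u)+O(1/M)$. Now let $M\to\infty$.
\end{proof}

\begin{example}[Graphs]\label{ex:graph}
Let $\rho$ satisfy \eqref{e:E}. We allow a magnetic field, that is, we replace $u(y)$ by $e^{i\theta(x,y)}u(y)$ in the definition of $Q$, with $\theta$ real and antisymmetric. Write $N_x=\rho(x)^2$. For $u\in C_c(X)$, the left hand side of \eqref{e:IMS} equals
\[
\frac12\sum_{x,y}b(x,y)\big(\phi(N_x)-\phi(N_y)\big)^2\Rea\big(\overline{u(x)}e^{i\theta(x,y)}u(y)\big).
\]
We bound the real part by $\frac12(|u(x)|^2+|u(y)|^2)$. We bound the square by $|N_x-N_y|$ times the integral of $\phi'^2$ between $N_x$ and $N_y$. This gives \eqref{e:IMS} with a measure $\pi_x$ of mass $|\nabla\rho^2|^2(x)$ and with the required support. Hence $(L,\rho)$ is $s$-local.
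\end{example}

\begin{example}[Manifolds]\label{ex:manifold}
Let $X$ be a Riemannian manifold, not necessarily complete. Let $L$ be the Friedrichs extension of a non-negative operator $(i\nabla+A)^2+V$ on $C_c^\infty(X)$, with $A$ real and smooth and $V$ real and locally bounded. For compactly supported Lipschitz $u$, the left hand side of \eqref{e:IMS} equals $\int|\nabla\phi(\rho^2)|^2|u|^2dm$. So $(L,\rho)$ is $0$-local if $|\nabla\rho|\le1$.
\end{example}

In both examples one may restrict $L$ to a reducing subspace which is invariant under functions of $\rho$.

\subsection{The Bessel semigroup}
Let $d\omega=\frac2{\Gamma(d/2)}r^{d-1}dr$ on $(0,\infty)$. The semigroup $T_t$ of the Bessel process of dimension $d$, reflected at $0$ if $d<2$, is self-adjoint on $L^2(\omega)$ and has a non-negative kernel, see \cite[Chapter~XI]{RY}. We mostly use the variable $n=r^2$, in which $B=-4n\partial_n^2-2d\partial_n$ and
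\begin{equation}\label{e:gauss}
T_te^{-\tau n}=(1+4t\tau)^{-d/2}e^{-yn},\qquad y=\frac{\tau}{1+4t\tau}.
\end{equation}

Let $h\in\M_d$ and $n_0>0$. Since $(1+4t\tau)^{-d/2}=(y/\tau)^{d/2}$ and $y\le\tau$, the function \eqref{e:gauss} and its image under $B$ are bounded by a multiple of $(1+\tau)^{-d/2}$, uniformly in $t\ge0$ and $n\ge n_0$. Hence $T_th$ is completely monotone, $\partial_tT_th=-BT_th$, and both $T_th$ and $BT_th$ are bounded on $[0,\infty)\times[n_0,\infty)$.

To control the jumps we need one more condition. A completely monotone function $f$ is \emph{$\kappa$-regular} if
\[
n|f^{(j+1)}(n)|\le\kappa|f^{(j)}(n)|\qquad\text{for } n>0,\ j=0,1,2 .
\]
Adding a positive constant preserves this property.

\begin{lemma}[Powers]\label{l:power}
Let $0<p<d/2$ and $h(n)=n^{-p}$. Then $h\in\M_d$, and $T_th$ is $\kappa$-regular for all $t\ge0$ with $\kappa=(\frac d2+2)(\frac d2+3)/(\frac d2-p)$. For $0<\sigma<p$,
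\begin{equation}\label{e:riesz}
\frac1{\Gamma(\sigma)}\int_0^\infty T_th\;t^{\sigma-1}dt=\frac{\Gamma(p-\sigma)\,\Gamma(\frac d2-p)}{4^\sigma\,\Gamma(p)\,\Gamma(\frac d2-p+\sigma)}\;n^{\sigma-p}.
\end{equation}
\end{lemma}

\begin{proof}
The measure of $h$ is $\tau^{p-1}d\tau/\Gamma(p)$, so $h\in\M_d$. Put $\delta=\frac d2-p$. Substituting $y$ for $\tau$ gives
\[
T_th(n)=\frac1{\Gamma(p)}\int_0^{1/(4t)}y^{p-1}(1-4ty)^{\delta-1}e^{-yn}\,dy .
\]
Integrating first in $t$, which is a beta integral, yields \eqref{e:riesz}.

For $t=0$, regularity follows from $p+2\le\kappa$. For $t>0$ put $z=n/(4t)$ and $I(\alpha,\delta)=\int_0^1x^{\alpha-1}(1-x)^{\delta-1}e^{-zx}dx$. We have to show $zI(\alpha+1,\delta)\le\kappa I(\alpha,\delta)$ for $\alpha=p+j$. Integration by parts gives
\[
zI(\alpha+1,\delta+1)=\alpha I(\alpha,\delta+1)-\delta I(\alpha+1,\delta)\le\alpha I(\alpha,\delta).
\]
Both $1-x$ and $e^{-zx}$ are decreasing. So Chebyshev's integral inequality for the beta distribution with parameters $(\alpha+1,\delta)$ gives
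\[
I(\alpha+1,\delta+1)\ge\frac{\delta}{\alpha+1+\delta}\,I(\alpha+1,\delta).
\]
Finally, $\alpha(\alpha+1+\delta)/\delta\le\kappa$.
\end{proof}

We also record that Herbst's constant is sharp for $B$ in every real dimension.

\begin{lemma}\label{l:model}
Let $0<\sigma<d/2$ and $C>0$. If $\langle F,B^{-\sigma}F\rangle\le C^{-1}\|r^\sigma F\|^2$ for all continuous $F$ with compact support in $(0,\infty)$, then $C\le C_{d,\sigma}$.
\end{lemma}

\begin{proof}
The operator $r^{-\sigma}B^{-\sigma}r^{-\sigma}$ has a non-negative kernel and commutes with dilations. After conjugation with $r^{d/2}$, it is a convolution on the group $(0,\infty)$ with Haar measure $dr/r$. Its norm is therefore the total mass of the convolution kernel, that is, the factor by which the original operator multiplies $r^{-d/2}$. By \eqref{e:riesz} with $p=\frac d4+\frac\sigma2$, this factor is $1/C_{d,\sigma}$.
\end{proof}

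\section{A comparison principle for the semigroup}\label{sec:comp}

We now show that \eqref{e:H} transfers the Schur test for $T_t$ to $e^{-tL}$. For $a>0$ we use the shifted radius
\[
R=\sqrt{\rho^2+a^2}+a,\qquad\text{which satisfies}\qquad 2a\le R\le\rho+2a .
\]

\subsection{The comparison theorem}

\begin{theorem}[Comparison principle]\label{t:comp}
Let $(L,\rho)$ be $s$-local and satisfy \eqref{e:H}, and let $h,k\in\M_d$ and $a>0$. If $s>0$, assume that $T_th$ and $T_tk$ are $\kappa$-regular for all $t\ge0$ and that $a\ge8(\kappa+2)s$. Then for all $u,v\in\HH$ and $t>0$
\[
|\langle v,e^{-tL}u\rangle|^2\le\int\frac{T_tk}{h}(R^2)\,|v|^2dm\ \int\frac{T_th}{k}(R^2)\,|u|^2dm .
\]
\end{theorem}

The proof rests on the following lemma, which is the only place where \eqref{e:H} enters.

\begin{lemma}\label{l:key}
Let $(L,\rho)$ be $s$-local and satisfy \eqref{e:H}. Let $\Phi,\Psi$ be completely monotone with $\inf\Psi>0$, and let $a>0$. If $s>0$, assume that $\Phi,\Psi$ are $\kappa$-regular and that $a\ge8(\kappa+2)s$. Then for $u\in D(L)$
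\[
2\Rea\Big\langle\frac\Phi\Psi(R^2)u,Lu\Big\rangle\ge\int\frac{\Psi B\Phi+\Phi B\Psi}{\Psi^2}(R^2)\,|u|^2dm .
\]
\end{lemma}

\begin{proof}
The product $P=\Phi\Psi$ is the Laplace transform of a positive measure $\nu$. For $\tau\ge0$ put $\varphi_\tau(r)=e^{-\tau r^2/2}/\Psi(r^2)$. Then $\partial_r\varphi_\tau=-r(\tau+2\Psi'/\Psi)\varphi_\tau$, where primes on $\Phi,\Psi,P$ denote derivatives in $n=r^2$. Define the non-negative functions
\[
A_1=\frac{n\Phi''}{\Psi},\quad A_2=\frac{2n\Phi'\Psi'}{\Psi^2},\quad A_3=\frac{n\Phi\Psi''}{\Psi^2},\qquad J_\pm=A_1\pm A_2+A_3 .
\]
From $\int\tau^je^{-\tau n}d\nu=(-1)^jP^{(j)}$ we get
\begin{equation}\label{e:moments}
\begin{aligned}
\int\varphi_\tau^2\,d\nu&=\frac\Phi\Psi, &
\int\tau\varphi_\tau^2\,d\nu&=-\frac{P'}{\Psi^2},\\
n\int\tau^2\varphi_\tau^2\,d\nu&=J_+, &
\int(\partial_r\varphi_\tau)^2d\nu&=J_- .
\end{aligned}
\end{equation}
In particular $0\le J_-\le J_+$. All four functions are bounded for $n\ge4a^2$.

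Write $r(N)=\sqrt{N+a^2}+a$, so that $R=r(\rho^2)$. Each $\phi_\tau=\varphi_\tau\circ r$ belongs to $\A$. We combine \eqref{e:IMS} for $\phi_\tau$ with \eqref{e:H} for the function $\phi_\tau u$ and the parameter $\tau$; for $\tau=0$ we use $Q\ge0$. This gives
\[
\Rea\langle\phi_\tau^2u,Lu\rangle\ge\int\Big((d\tau-\tau^2\rho^2)\varphi_\tau(R)^2-\pi_x(\phi_\tau'^2)\Big)|u|^2dm .
\]
Integrating with respect to $\nu$ and using \eqref{e:moments}, we obtain
\begin{equation}\label{e:integrated}
\Rea\Big\langle\frac\Phi\Psi u,Lu\Big\rangle\ge\int\Big(-\frac{dP'}{\Psi^2}-\frac{\rho^2}{R^2}J_+-\mathcal I\Big)|u|^2dm,
\end{equation}
where $\mathcal I(x)=\int J_-(r(N)^2)\,r'(N)^2\,d\pi_x(N)$. Here and below, functions of $n$ without an argument are evaluated at $R(x)^2$.

\emph{Claim.} $\mathcal I\le J_-+(1-\rho^2/R^2)J_+$.

Given the claim, the integrand in \eqref{e:integrated} is at least $|u|^2$ times
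\[
-\frac{dP'}{\Psi^2}-J_+-J_-=\frac{-d(\Phi'\Psi+\Phi\Psi')-2n(\Phi''\Psi+\Phi\Psi'')}{\Psi^2}=\frac{\Psi B\Phi+\Phi B\Psi}{2\Psi^2},
\]
which is the assertion.

\emph{Proof of the claim.} Put $\rho_1=\sqrt{\rho^2+a^2}$, so that $\rho\le\rho_1=R-a$ and $R\le2\rho_1$. If $s=0$, then $\mathcal I\le(\rho/\rho_1)^2J_-\le J_-$.

Let $s>0$ and $\eps=2s/R$, which is less than $1$. On the support of $\pi_x$ we have $|\sqrt{N+a^2}-\rho_1|\le s$. Therefore
\[
\pi_x(r'^2)\le\Big(\frac{2\rho_1+s}{2\rho_1-2s}\Big)^2\le\Big(\frac{R+s}{R-2s}\Big)^2=\frac{(1+\eps/2)^2}{(1-\eps)^2}\le(1-\eps)^{-3}.
\]
Moreover $|r(N)-R|\le s$, so $r(N)^2/R^2$ lies between $1-\eps$ and $(1-\eps)^{-1}$. Regularity gives $n|A_i'|\le(1+2\kappa)A_i$ for $i=1,2,3$. Hence
\[
|A_i(r(N)^2)-A_i|\le\big((1-\eps)^{-1-2\kappa}-1\big)A_i .
\]
With $\ell=2\kappa+4$ and $J_-\le J_+$ we conclude
\[
\mathcal I\le(1-\eps)^{-3}\Big(J_-+\big((1-\eps)^{-1-2\kappa}-1\big)J_+\Big)\le J_-+\big((1-\eps)^{-\ell}-1\big)J_+ .
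\]
The assumption on $a$ says $a\ge4\ell s$, so $\ell\eps\le a/(2R)\le1/4$. By Bernoulli's inequality,
\[
(1-\eps)^{-\ell}-1\le2\ell\eps\le\frac aR=1-\frac{\rho_1}R\le1-\frac{\rho^2}{R^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Fix $t>0$ and $\eta>0$. For $0\le t'\le t$ put
\[
\Phi=\eta+T_{t-t'}h,\qquad\Psi=\eta+T_{t'}k,\qquad G_{t'}=\frac\Phi\Psi(R^2),\qquad u_{t'}=e^{-t'L}u .
\]
Then $\partial_{t'}\Phi=B\Phi$ and $\partial_{t'}\Psi=-B\Psi$, so
\[
\partial_{t'}G_{t'}=\frac{\Psi B\Phi+\Phi B\Psi}{\Psi^2}(R^2).
\]
Since $R\ge2a$, both $G_{t'}$ and $\partial_{t'}G_{t'}$ are uniformly bounded. For $t'>0$ we have $u_{t'}\in D(L)$, and Lemma~\ref{l:key} gives
\[
\frac{d}{dt'}\int G_{t'}|u_{t'}|^2dm=\int\partial_{t'}G_{t'}\,|u_{t'}|^2dm-2\Rea\langle G_{t'}u_{t'},Lu_{t'}\rangle\le0 .
\]
Thus $\int G_t|u_t|^2dm\le\int G_0|u|^2dm$. By the Cauchy--Schwarz inequality,
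\[
|\langle v,u_t\rangle|^2\le\int\frac{\eta+T_tk}{\eta+h}(R^2)\,|v|^2dm\ \int\frac{\eta+T_th}{\eta+k}(R^2)\,|u|^2dm .
\]
We may assume that both integrals in the theorem are finite. As $\frac{\eta+\alpha}{\eta+\beta}\le\max(1,\frac\alpha\beta)$, dominated convergence allows us to let $\eta\to0$.
\end{proof}

\subsection{Characterization of Heisenberg's inequality}
The following proof applies to every $0$-local pair with $\rho>0$ almost everywhere.

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
$(i)\Longrightarrow(ii)$. Apply Theorem~\ref{t:comp} with $k=h$ and $v=u$. If $u$ vanishes outside $\{\delta\le\rho\le1/\delta\}$, we can let $a\to0$. A general $u$ is the limit of its restrictions to these sets.

$(ii)\Longrightarrow(iii)$. The case of constant $g$ is trivial, so let $g(\lambda)=\int e^{-t\lambda}d\nu(t)$ with $\nu((0,\infty))>0$. We let $G=\int T_t\,d\nu(t)$ act on non-negative functions. By assumption, $S=f^{1/2}Gf^{1/2}$ has norm at most $1$ on $L^2(\omega)$.

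Choose $\tau_0>0$ such that $f(n)e^{\tau_0n}$ is bounded below by a positive constant. Then $h_0=e^{-\tau_0n}$ satisfies $f^{-1/2}h_0\in L^2(\omega)$. For $0<\theta<1$ put
\[
h=\sum_{j\ge0}\theta^j(fG)^jh_0=f^{1/2}\sum_{j\ge0}\theta^jS^jf^{-1/2}h_0 .
\]
The first series and \eqref{e:gauss} show that $h$ is the Laplace transform of a positive measure. The second series shows that $h$ is finite almost everywhere, hence everywhere on $(0,\infty)$. Clearly $\theta fGh\le h$. In particular $T_th$ is finite for some $t>0$, which by \eqref{e:gauss} means $h\in\M_d$. Integrating (ii) with respect to $\nu$ gives
\[
g(L)\le\frac{Gh}{h}(\rho^2)\le\frac1{\theta f(\rho^2)} ,
\]
and we let $\theta\to1$.

$(iii)\Longrightarrow(i)$. Let $t,\tau>0$ and define $\beta>0$ by $4t\beta^2/(1+4t\beta)=t\tau^2$. Then $\beta\ge\tau/2$, and by \eqref{e:gauss}
\[
e^{-t\tau^2n}\,T_te^{-\beta n}=(1+4t\beta)^{-d/2}e^{-\beta n}.
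\]
So Schur's test gives $T_t\le(1+2t\tau)^{-d/2}e^{t\tau^2r^2}$. By (iii),
\[
\big\|e^{-t\tau^2\rho^2/2}e^{-tL}e^{-t\tau^2\rho^2/2}\big\|\le(1+2t\tau)^{-d/2}.
\]
The form sum $H$ of $L$ and $\tau^2\rho^2$ is densely defined, since its form domain contains $\chi_MD(Q)$ for all $M$. By the Trotter--Kato formula \cite{Kato}, $e^{-H}$ is the strong limit of $(e^{-L/j}e^{-\tau^2\rho^2/j})^j$. Hence $\|e^{-H}\|\le\lim_j(1+2\tau/j)^{-d(j-1)/2}=e^{-d\tau}$, which is \eqref{e:H}.

The last assertion is part of Theorem~\ref{t:herbst} below.
\end{proof}

\section{Hardy inequalities for fractional Laplacians}\label{sec:frac}

In this section we apply the comparison principle to powers, prove that the resulting constant is optimal, and discuss examples.

\subsection{The inequalities of Herbst and Stein--Weiss}
By Example~\ref{ex:graph} and Lemma~\ref{l:core}, the next theorem contains Theorem~\ref{t:main}. We use the formula for $C_{d,\alpha}$ for all $|\alpha|<d/2$.

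\begin{theorem}\label{t:herbst}
Let $(L,\rho)$ be $s$-local and satisfy \eqref{e:H}. Let $\alpha,\beta<d/2$ with $\alpha+\beta=2\sigma>0$, and let $a>0$ with $a\ge8s(d+6)^2/(d-2\max(\alpha,\beta))$. Then for $u,v\in\HH$
\[
\frac1{\Gamma(\sigma)}\int_0^\infty|\langle v,e^{-tL}u\rangle|\,t^{\sigma-1}dt\le\frac{\|R^\alpha v\|\,\|R^\beta u\|}{\sqrt{C_{d,\alpha}C_{d,\beta}}}.
\]
In particular, $L^\sigma\ge C_{d,\sigma}(\rho+Ks)^{-2\sigma}$ for $0<\sigma<d/2$, with $K$ as in Theorem~\ref{t:main}.
\end{theorem}

\begin{proof}
Take $h=n^{-p}$ and $k=n^{-p'}$ with $p=\frac d4+\frac\alpha2$ and $p'=\frac d4+\frac\beta2$. Both exponents lie in $(\sigma,d/2)$. By Lemma~\ref{l:power}, $T_th$ and $T_tk$ are $\kappa$-regular with
\[
\kappa=\frac{(d+4)(d+6)}{d-2\max(\alpha,\beta)},\qquad\text{and}\qquad\kappa+2\le\frac{(d+6)^2}{d-2\max(\alpha,\beta)} .
\]
So Theorem~\ref{t:comp} applies. We take square roots, integrate against $t^{\sigma-1}dt/\Gamma(\sigma)$ and use the Cauchy--Schwarz inequality in $t$. By \eqref{e:riesz}, the integrals of $T_tk/h$ and $T_th/k$ are $(C_{d,\alpha}C_{d,\beta})^{-1/2}$ times $n^\alpha$ and $n^\beta$, respectively. This proves the first assertion.

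For $\alpha=\beta=\sigma$ and $u=v$ we obtain \eqref{e:dual} with $w=C_{d,\sigma}R^{-2\sigma}$. Hence $L^\sigma\ge C_{d,\sigma}(\rho+2a)^{-2\sigma}$. If $s>0$ we choose $2a=Ks$, and if $s=0$ we let $a\to0$.
\end{proof}

\subsection{Optimality of the constant}
We return to graphs.

\begin{proof}[Proof of Theorem~\ref{t:sharp}~(a)]
Let $2\sigma<d'<d$ and choose $\tau_0>0$ with $E(\tau)\ge d'\tau$ for $\tau\le\tau_0$. Then $(\rho^2+d'/\tau_0)^{1/2}$ is a radial function which satisfies \eqref{e:H} in dimension $d'$ for all $\tau>0$. Theorem~\ref{t:main} gives $\lambda_\sigma\ge C_{d',\sigma}$, and we let $d'\to d$.
\end{proof}

For (b) we show that, along a sequence of scales, Gaussians are almost ground states of the oscillator. This forces $L$ to act on radial functions like $B$. For the rest of this subsection we assume the hypotheses of (b).

Let $\gamma_\tau(r)=e^{-\tau r^2/2}$. By \eqref{e:E},
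\begin{equation}\label{e:grad}
|\nabla\gamma_\tau(\rho)|\le\tau(\rho+s)e^{\tau s\rho}\gamma_\tau(\rho).
\end{equation}
The functions $\chi_M\gamma_\tau(\rho)$ have finite support and bounded energy, and they converge in $\ell^2(X,m)$ as $M\to\infty$. So $\gamma_\tau(\rho)\in D(Q)$, with energy $\sum_Xm|\nabla\gamma_\tau(\rho)|^2$. Put $Z(\tau)=\|\gamma_\tau(\rho)\|^2$.

\begin{lemma}\label{l:scales}
There is a sequence $\eps_k\to0$ such that $Z(\eps_k\tau)/Z(\eps_k)\to\tau^{-d/2}$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Let $V(\tau)=-\tau Z'(\tau)/Z(\tau)=\tau\|\rho\gamma_\tau(\rho)\|^2/Z(\tau)$. We sum the square of \eqref{e:grad} and let $\tau\to0$. By polynomial growth, the vertices with $\rho>\tau^{-3/4}$ contribute less than any power of $\tau$. On the other vertices, $e^{2\tau s\rho}=1+o(1)$ and $(\rho+s)^2\le(1+\tau^{1/2})\rho^2+(1+\tau^{-1/2})s^2$. Using $\gamma_\tau(\rho)$ as a test function, as Lemma~\ref{l:core} allows, we find
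\[
E(\tau)/\tau\le(2+o(1))V(\tau)+o(1).
\]
Hence $\liminf_{\tau\to0}V(\tau)\ge d/2$. On the other hand, the volume bound gives
\[
\int_\tau^1V(\tau')\frac{d\tau'}{\tau'}=\log\frac{Z(\tau)}{Z(1)}\le\Big(\frac d2+o(1)\Big)\log\frac1\tau .
\]
Together these imply $\int_\tau^1|V-d/2|\,d\tau'/\tau'=o(\log(1/\tau))$. So for each $k$ there is $\eps_k\le e^{-k}$ such that the integral of $|V-d/2|\,d\tau'/\tau'$ over $[e^{-k}\eps_k,e^k\eps_k]$ is at most $1/k$. This sequence has the required property.
\end{proof}

We rescale by putting $m_k=m/Z(\eps_k)$, $\rho_k=\sqrt{\eps_k}\rho$ and $L_k=L/\eps_k$. Let $Q_k$ be the form of $L_k$ in $\ell^2(X,m_k)$, with norm $\|\cdot\|_k$ and form norm $\|\cdot\|_{Q_k}$. For the rescaled graph, $\rho_k$ satisfies \eqref{e:E} and \eqref{e:grad} with $s_k=\sqrt{\eps_k}s$. For a function $F$ of $r$ we write $F_k=F(\rho_k)$. Since $\int e^{-\tau r^2}d\omega=\tau^{-d/2}$, Lemma~\ref{l:scales} and the continuity theorem for Laplace transforms give
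\begin{equation}\label{e:weak}
\sum_Xm_kF_k\to\int F\,d\omega
\end{equation}
for every continuous $F$ on $[0,\infty)$ which is bounded in modulus by a multiple of a Gaussian.

\begin{lemma}\label{l:limit}
For every continuous $F$ with compact support in $(0,\infty)$,
\[
\langle F,B^{-\sigma}F\rangle\le\liminf_{k\to\infty}\langle F_k,L_k^{-\sigma}F_k\rangle_k .
\]
\end{lemma}

\begin{proof}
We first show for $f=\gamma_\tau$ that, uniformly in $v\in D(Q)$,
\begin{equation}\label{e:weaksol}
|Q_k(v,f_k)-\langle v,(Bf)_k\rangle_k|\le o(1)\|v\|_{Q_k}\qquad(k\to\infty).
\end{equation}
By the assumption on $E$, there are $\delta_k\to0$ such that the forms
\[
q_k(v)=Q_k(v)+\tau^2\|\rho_kv\|_k^2-(d\tau-\delta_k)\|v\|_k^2
\]
are non-negative. By \eqref{e:grad} and \eqref{e:weak}, $\limsup_kQ_k(f_k)\le\tau^2\|rf\|^2=\frac{d\tau}2\|f\|^2$. Hence $q_k(f_k)\to0$.

Split $v=v'+v''$ with $v'=\chi_M(\rho_k^2)v$. The form norms of $v'$ and $v''$ are at most $C\|v\|_{Q_k}$, with $C$ independent of $M$ and $k$. For fixed $M$ we have $q_k(v')\le C_M\|v\|_{Q_k}^2$. Since $Bf=(d\tau-\tau^2r^2)f$, the Cauchy--Schwarz inequality for $q_k$ shows that $v'$ contributes $o(1)\|v\|_{Q_k}$ to \eqref{e:weaksol}. The function $v''$ vanishes on $\{\rho_k^2\le M\}$. So its contribution is at most a constant times
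\[
\|v\|_{Q_k}\Big(\sum_{\rho_k^2>M}m_k\big(|\nabla f_k|^2+(Bf)_k^2\big)\Big)^{1/2},
\]
where the gradient is that of the rescaled graph. By \eqref{e:grad} and \eqref{e:weak}, the upper limit of this sum as $k\to\infty$ tends to $0$ as $M\to\infty$. This proves \eqref{e:weaksol}.

By linearity, \eqref{e:weaksol} holds for all $f$ in the span $\mathcal G$ of the $\gamma_\tau$. For $\lambda>0$ insert $v=f_k-(L_k+\lambda)^{-1}((B+\lambda)f)_k$. The left hand side of \eqref{e:weaksol} is then $Q_k(v)+\lambda\|v\|_k^2$, so $\|v\|_k\to0$.

The space $\mathcal G\subseteq D(B)$ is dense in $L^2(\omega)$ and invariant under $T_t$. Hence it is a core for $B$, and $(B+\lambda)\mathcal G$ is dense. Approximating $F$ by elements of $(B+\lambda)\mathcal G$ and using \eqref{e:weak}, we get
\[
\langle F_k,(L_k+\lambda)^{-1}F_k\rangle_k\to\langle F,(B+\lambda)^{-1}F\rangle\qquad\text{for all }\lambda>0 .
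\]
So the spectral measures of $F_k$, whose masses are bounded, converge vaguely on $[0,\infty)$ to the spectral measure of $F$. The function $x\mapsto x^{-\sigma}$ is non-negative and lower semicontinuous on $[0,\infty)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}~(b)]
Suppose that $L^\sigma\ge w$ and that $w\ge C\rho^{-2\sigma}$ where $\rho$ is large, for some $C>0$. Let $F$ be as in Lemma~\ref{l:limit}. For large $k$, the function $F_k$ is supported in this region, so \eqref{e:dual} gives
\[
\langle F_k,L_k^{-\sigma}F_k\rangle_k\le C^{-1}\|\rho_k^\sigma F_k\|_k^2 .
\]
Lemma~\ref{l:limit} and \eqref{e:weak} yield $\langle F,B^{-\sigma}F\rangle\le C^{-1}\|r^\sigma F\|^2$. Hence $C\le C_{d,\sigma}$ by Lemma~\ref{l:model}.
\end{proof}

\subsection{Examples and applications}
We give three ways to verify \eqref{e:H} on graphs. None of them uses information about the heat kernel.

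\subsubsection{Cartesian products}
The oscillator form is additive over products, which makes \eqref{e:H} easy to tensorize.

\begin{corollary}
For $i=1,2$, let $L_i$ be the Laplacian of a graph with a radial function $\rho_i$ of jump size $s_i>0$ which satisfies \eqref{e:H} in dimension $d_i$. Then Theorem~\ref{t:main} holds for $L=L_1\otimes I+I\otimes L_2$ with
\[
\rho^2=\rho_1^2+\rho_2^2,\qquad s^2=s_1^2+s_2^2,\qquad d=d_1+d_2 .
\]
\end{corollary}

\begin{proof}
We have $|\nabla\rho^2|^2\le(2\rho_1+s_1)^2+(2\rho_2+s_2)^2\le(2\rho+s)^2$, and $\rho$ has jumps at most $\max(s_1,s_2)$. Adding \eqref{e:H} in the two variables gives \eqref{e:H} for the product.
\end{proof}

\subsubsection{Balanced and isoradial graphs}
We call a graph \emph{balanced} by a map $\iota:X\to\R^d$ if $|\iota(x)-\iota(y)|\le l$ along edges, for some $l>0$, and if for all $x\in X$ and $\xi\in\R^d$
\[
\sum_yb(x,y)(\iota(y)-\iota(x))=0,\qquad\sum_yb(x,y)\langle\xi,\iota(y)-\iota(x)\rangle^2=2m(x)|\xi|^2 .
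\]
Neither periodicity nor a lower bound on the weights is required.

\begin{proposition}\label{p:balanced}
On a balanced graph, $\rho=|\iota|+l\sqrt d/2$ is a radial function of jump size $ld$ which satisfies \eqref{e:H} in dimension $d$.
\end{proposition}

\begin{proof}
Let $N=|\iota|^2$. The two identities give $\sum_yb(x,y)(N(y)-N(x))=2d\,m(x)$. By Minkowski's inequality they also give $|\nabla N|\le2|\iota|+l\sqrt d=2\rho$. Since $|\nabla|\iota||\le\sqrt d$, we get $|\nabla\rho^2|\le2\rho+ld$.

The rest is the usual commutator argument, cf.~\cite{FB} for the lattice. For $u\in C_c(X)$, summation by parts and the Cauchy--Schwarz inequality yield
\begin{align*}
2d\|u\|^2&=\frac12\sum_{x,y}b(x,y)\big(|u(x)|^2-|u(y)|^2\big)\big(N(y)-N(x)\big)\\
&\le2Q(u)^{1/2}\big\||\nabla N|u\big\|\le4Q(u)^{1/2}\|\rho u\| .\qedhere
\end{align*}
\end{proof}

An \emph{isoradial graph} comes from a locally finite tiling of the plane by rhombi of side length one. Its vertex set $X$ is one of the two colour classes of corners, and its edges are the diagonals joining these. An edge has weight $b=\tan\theta$, where $2\theta$ is the angle of its rhombus at the endpoints. The measure $m(x)=\frac12\sum\sin2\theta$, summed over the edges at $x$, is the area of the dual face, and $c=0$. See \cite{CS}, where the identities used below also appear.

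\begin{corollary}
On every isoradial graph, without any bound on the angles, and for every $0<\sigma<1$, there is $a>0$ depending only on $\sigma$ such that
\[
L^\sigma\ge C_{2,\sigma}(|x|+a)^{-2\sigma}.
\]
No Hardy weight $w$ for $L^\sigma$ satisfies $\liminf_{|x|\to\infty}|x|^{2\sigma}w(x)>C_{2,\sigma}$.
\end{corollary}

\begin{proof}
Let $z_j\in\mathbb C$ be the unit vectors along the sides of the rhombi at $x$, in counterclockwise order. The edges at $x$ are $e_j=z_j+z_{j+1}$, and $e_j\tan\theta_j=-i(z_{j+1}-z_j)$. Hence the sums $\sum_je_j\tan\theta_j$ and $\sum_je_j^2\tan\theta_j$ telescope to zero, while $\sum_j|e_j|^2\tan\theta_j=4m(x)$. So the graph is balanced with $d=l=2$. The dual faces tile the plane, which gives $m(\{|x|\le r\})\le\pi(r+1)^2$. Now apply Proposition~\ref{p:balanced} and Theorems~\ref{t:main} and~\ref{t:sharp}.
\end{proof}

\subsubsection{Symmetry classes on the lattice}
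Let $L$ be the standard Laplacian on $\Z^q$. Let $W$ be a group of signed permutations of the coordinates and $\chi:W\to\{\pm1\}$ a character. Let $\HH$ consist of the $u\in\ell^2(\Z^q)$ with $u\circ\gamma=\chi(\gamma)u$ for all $\gamma\in W$. We denote by $\ell$ the least degree of a non-zero polynomial with this symmetry.

\begin{corollary}\label{c:sym}
Let $d=q+2\ell$ and $0<\sigma<d/2$. There is an explicit $a=a(q,\ell,\sigma)$ such that
\[
\langle u,L^\sigma u\rangle\ge C_{d,\sigma}\sum_{x\in\Z^q}\frac{|u(x)|^2}{(|x|+a)^{2\sigma}}\qquad\text{for all }u\in\HH .
\]
With a larger constant, the inequality fails for every $a$.
\end{corollary}

\begin{proof}
On $\R^q$, the eigenfunctions of $-\Delta+\tau^2|\xi|^2$ for the eigenvalue $(q+2j)\tau$ are a Gaussian times a polynomial of degree $j$. So this operator is at least $d\tau$ on functions with the given symmetry.

For finitely supported $u\in\HH$, let $U(\xi)=\sum_xu(x)\prod_j(1-|\xi_j-x_j|)_+$, which has the same symmetry. Jensen's inequality gives
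\[
\int|\nabla U|^2\le Q(u),\qquad\int|\xi|^2|U|^2\le\sum_x\Big(|x|^2+\frac q6\Big)|u(x)|^2 .
\]
If $L_j$ is the Laplacian in the $j$-th variable, then
\[
\|U\|^2=\Big\langle u,\prod_j(1-L_j/6)u\Big\rangle\ge\|u\|^2-Q(u)/6 .
\]
Therefore $S=Q(u)+\tau^2\sum_x(|x|^2+q/6)|u(x)|^2$ satisfies $S\ge d\tau(\|u\|^2-S/6)$. It follows that $S\ge(d\tau-d^2\tau^2/6)\|u\|^2$. This is \eqref{e:H} on $\HH$ for $\rho^2=|x|^2+(q+d^2)/6$, which is a radial function of jump size $\sqrt q$. Theorem~\ref{t:herbst} gives the inequality.

Suppose that it holds with a constant $C$. Choose a homogeneous polynomial $P\ne0$ of degree $\ell$ with the given symmetry. It is harmonic, by minimality of $\ell$. For $F$ as in Lemma~\ref{l:model}, let $U(\xi)=P(\xi)F(|\xi|)$. Insert $u(x)=U(\eps x)$ into \eqref{e:dual} and multiply by $\eps^{q+2\sigma}$. As $\eps\to0$, convergence of Riemann sums and Fatou's lemma on the Fourier side give
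\[
\langle U,(-\Delta)^{-\sigma}U\rangle\le C^{-1}\||\xi|^\sigma U\|^2 .
\]
On functions of this form, $-\Delta$ acts on $F$ as the operator $B$ of dimension $q+2\ell$. Hence $C\le C_{d,\sigma}$ by Lemma~\ref{l:model}.
\end{proof}

\begin{example}
(a) For trivial $W$ we get Herbst's constant on $\Z^q$ for all $0<\sigma<q/2$. For $\sigma\le1$ this constant was found in \cite{KN,HKP1}.

(b) Functions which are odd in each of $k$ variables describe the Dirichlet Laplacian on $\N^k\times\Z^{q-k}$. Here $\ell=k$, and the sharp constant for its powers is $C_{q+2k,\sigma}$.

(c) For $M$ spinless fermions on $\Z^\nu$ we have $q=M\nu$, and $\ell$ is the least total degree of $M$ distinct monomials in $\nu$ variables. For $\nu=1$ this gives $d=M^2$. The constant $C_{M^2,1}=(M^2-2)^2/4$ agrees with the continuum value for antisymmetric functions \cite{HL}. For $\nu\ge2$ the problem has no evident reduction to a positivity preserving semigroup, but Corollary~\ref{c:sym} applies all the same.
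\end{example}

\end{document}
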